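\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\M{{\mathbb M}}
\def\G{{\mathbf G}}
\def\F{{\mathcal F}}
\def\eps{\varepsilon}
\def\dist{\mathrm{dist}}

\begin{document}
\noindent
{\Large\bf Existence, uniqueness in law and an exact non-explosion test for time-homogeneous It\^o-SDEs with drifts in $L^{d-1}_{loc}$}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.}
We consider SDEs in $\R^d$, $d\ge3$, with a uniformly elliptic Sobolev diffusion matrix $A$ and a time-independent drift $\G$. We show that explosion is governed by the integrability exponent $d-1$, which is one less than the scaling exponent. Let $p>d-1$, and let $V\ge1$ be radially increasing or comparable to a constant on each unit ball, uniformly. Then the bound $\int_{B_1(x)}|\G-\frac12\nabla A|^p\,dy\le V(x)^{p-d+1}$ excludes explosion if and only if the metric $|dx|/V(x)$ is complete. For $p=d-1$ the power of $V$ turns into a logarithm, and for $p<d-1$ drifts with arbitrarily small local norms can be explosive. For $p>d$ we obtain a necessary and sufficient growth condition for global strong well-posedness. For stationary random drifts, the exact number of moments that prevents explosion is $2(d-1)$. We also construct, for every $\G\in L^{d-1}_{loc}$ and without smallness or divergence assumptions, a continuous strong Markov process that solves the SDE until it explodes or is absorbed in an explicit set of Hausdorff dimension at most one. It is unique in law among solutions of locally finite energy. This existence result fails for every $p<d-1$.}

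\section{Introduction}\label{s1}
Let $d\ge3$ and let $W$ be a $d$-dimensional Brownian motion. This paper is about the equation
\begin{equation}\label{sde}
X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^t\G(X_s)\,ds,\qquad x\in\R^d,
\end{equation}
and its explosion time $\zeta$. The matrix $A=\sigma\sigma^T$ is bounded and uniformly elliptic, with entries in $H^{1,q}_{loc}(\R^d)$ for some $q>d$. The drift $\G$ is only locally integrable to some power $p$.

For $p>d$ the equation has a pathwise unique strong solution up to $\zeta$, by Krylov and R\"ockner \cite{KR} and Zhang \cite{Zh11}. Krylov \cite{Kr1,Kr2} reached the scale invariant exponent $p=d$. Further progress has concerned scale invariant Morrey and form-bounded classes under smallness conditions (see \cite{KiS,Kr3,LZ}), and supercritical drifts under conditions on the divergence (see \cite{ZZ}). For a general drift with $p<d$ a solution need not exist for all times. For instance, $\G(x)=-dx/|x|^2$, with $d$ the dimension, drives Brownian motion into the origin, which it then cannot leave.

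The classical criteria for $\zeta=\infty$, which go back to Khasminskii \cite{Kh}, are pointwise bounds on the coefficients. Lee and Trutnau \cite{LT}, whose paper is our starting point, showed that such bounds remain effective for $\G\in L^p_{loc}$, $p>d$. They proved non-explosion under the condition
\begin{equation}\label{LTcond}
-\frac{\langle A(x)x,x\rangle}{|x|^2+1}+\frac12\mathrm{trace}A(x)+\langle\G(x),x\rangle\le M(|x|^2+1)\big(\log(|x|^2+1)+1\big)
\end{equation}
for a.e. large $x$. This excludes outward singularities near infinity. For a locally integrable drift one would like to know how fast its local \emph{integrals} may grow.

Several sufficient conditions are known. A globally integrable singular part is allowed in \cite{Zh05}, and in \cite[Proposition 3.29]{LST}, where integrability refers to an infinitesimally invariant measure. Bounded local $L^p$-norms, $p>d$, are treated in \cite{XXZZ,LS}, and a logarithmic growth of $\|\G\|_{L^p(B_R)}$ in \cite{Ye}. The closest result known to us is the recent one of Krylov \cite{Kr4}, which also covers measurable and time-dependent coefficients. In the time-homogeneous case it asks that, for some $p>d$ and some radius $\varrho=\varrho(|x|)\ge c/(|x|\log|x|)$, the $L^p$-average of $\G$ over $B_\varrho(x)$ be at most a small multiple of $1/\varrho$. In terms of $\|\G\|_{L^p(B_1(x))}$ this permits the growth $(|x|\log|x|)^{1-d/p}$.

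We determine the admissible growth exactly. Put $b:=\G-\frac12\nabla A$, so that $b=\G$ for additive noise. Given $p>d-1$ and $V:\R^d\to[1,\infty)$, consider the bound
\begin{equation}\label{growth}
\int_{B_1(x)}|b|^p\,dy\le V(x)^{p-d+1},\qquad x\in\R^d,
\end{equation}
and the condition
\begin{equation}\label{C}
\sum_{i}\frac1{V(x_i)}=\infty\quad\text{whenever }|x_{i+1}-x_i|\le1\text{ for all }i\text{ and }|x_i|\to\infty.
\end{equation}
Our main Theorem \ref{main} says, under a mild regularity assumption on $V$, that \emph{\eqref{growth} excludes explosion if and only if \eqref{C} holds}. Condition \eqref{C} expresses the completeness of the metric $|dx|/V$. For radially increasing $V$ it is Osgood's condition $\int^\infty dr/V(r)=\infty$. In particular,
\[
\|b\|_{L^p(B_1(x))}=O(|x|^\gamma)\ \text{ excludes explosion if and only if }\ \gamma\le1-\frac{d-1}p .
\]
For $p>d$ one may replace $b$ by $\G$, and the test then decides global strong well-posedness. The effect is due to the noise: for an ordinary differential equation no bound on an $L^p$-norm, $p<\infty$, prevents blow-up.

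At $p=d-1$ the right hand side of \eqref{growth} becomes a multiple of $\log V(x)$, and for $p<d-1$ there is no test of this kind (Theorems \ref{nonex} and \ref{expl}). We also obtain a volume growth test (Corollary \ref{volume}) and the exact moment condition for stationary random drifts (Theorem \ref{random}). The exponent has a simple heuristic explanation. A current of speed $V$ can hold a Brownian particle only if it has width at least $1/V$, and such a channel contributes $V^pV^{-(d-1)}$ to $\int|b|^p$ per unit length.

The range $d-1\le p<d$ is supercritical, and there the process has to be constructed first. Girsanov's theorem gives a solution until its energy $\int_0^t|b|^2(X_s)ds$ blows up. This much is classical \cite{Fo,LiSh}. We prove that for $\G\in L^{d-1}_{loc}$ the path has a limit at that time, and that a finite limit lies in an explicit polar set $S$. The dimension of $S$ is at most $d-p$ if $\G\in L^p_{loc}$. Thus \eqref{sde} with absorption on $S$ is well posed in law in the class of locally finite energy (Theorem \ref{exist}). Absorption at singular points is familiar from the one-dimensional theory \cite{CE}. Below $L^{d-1}$ the path can wind infinitely often around a circle in finite time, so that no continuous solution exists even with absorption (Example \ref{circle}).

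All positive results rest on a lower bound for occupation times that involves only $\|b\|_{L^{d-1}}$ (Proposition \ref{key}). Its proof borrows several known devices: Moser's logarithmic test functions, a telescoping use of the weak Harnack inequality as in Kilpel\"ainen and Mal\'y \cite{KM}, and positive solutions of the adjoint equation as in \cite{BKRS,LT}. The gain of one dimension on well chosen spheres is known from non-uniformly elliptic equations \cite{BS} and from divergence free drifts \cite{AD}. Our hypotheses concern the size of the drift and require global ellipticity, so they complement the one-sided condition \eqref{LTcond} and do not contain it.

Section \ref{s2} fixes the notation and lists the known results that we use. Section \ref{s3} contains the occupation time estimate and the construction of the process. Section \ref{s4} treats exit times, non-explosion and explosive drifts. The main theorem is in Section \ref{s5}.

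\section{Notations and known results}\label{s2}
We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $\R^d_\Delta$ for the one-point compactification of $\R^d$. We use $\inf\emptyset:=\infty$ and $e^{-\infty}:=0$. Unless stated otherwise, we assume:
\begin{itemize}
\item[{\bf(A)}] $d\ge3$; $A=(a_{ij})$ is symmetric with eigenvalues in $[\lambda,\lambda^{-1}]$; $a_{ij}\in H^{1,q}_{loc}(\R^d)$ for some $q\in(d,\infty)$; $\sigma=A^{1/2}$; and $\G\in L^{d-1}_{loc}(\R^d,\R^d)$ is Borel.
\end{itemize}
With $(\nabla A)_i:=\sum_j\partial_ja_{ij}$, set
\[
b:=\G-\tfrac12\nabla A,\qquad L^0f:=\tfrac12\mathrm{div}(A\nabla f),\qquad Lf:=L^0f+\langle b,\nabla f\rangle .
\]
Then $L$ is the generator of \eqref{sde}. The letters $c,C$ denote positive constants that depend only on $d,\lambda$ and, where it occurs, $p$. The following facts are used without proof.

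\begin{itemize}
\item[(K1)] If $\G\in L^q_{loc}$, then \eqref{sde} has a pathwise unique strong solution up to $\zeta$ \cite[Theorem 1.3]{Zh11}. For $b=0$ we denote its law by $\P^0_x$. This is the diffusion of the Dirichlet form $\frac12\int\langle A\nabla f,\nabla g\rangle dx$ (see \cite{LT}, with density $\rho\equiv1$). It does not explode, and it does not visit a set of zero Newtonian capacity at positive times. Its Green function, and hence that of $L^0$ in any ball, is at most $C|x-y|^{2-d}$ \cite{Ar,FOT}.

\item[(K2)] For bounded $b$ we use the standard solvability results, maximum principles and regularity results of \cite[Chapters 8 and 9]{GT}. In particular, if $\psi\ge0$ and $L^0\psi\le0$ weakly in $B_{4r}(x)$, then for $0<\theta\le1+1/d$
\[
\Big(r^{-d}\int_{B_{2r}(x)}\psi^\theta\Big)^{1/\theta}\le C\inf_{B_r(x)}\psi .
\]
This is the weak Harnack inequality \cite[Theorem 8.18]{GT}.

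\item[(K3)] If $d=3$ and $\frac14\le r\le\frac12$, then $\int_{\partial B_r}e^{2f}\le C\exp\big(C\|f\|^2_{H^{1,2}(\partial B_r)}\big)$. This is the Moser--Trudinger inequality \cite{Mo}.

\item[(K4)] Let $X$ solve \eqref{sde} up to its exit time $\tau$ from $B_r(x)$, and let $\|\G\|_{L^d(B_r(x))}\le1$. Then $\E\int_0^\tau|f|(X_t)dt\le Cr\|f\|_{L^d(B_r(x))}$. This is the Aleksandrov--Krylov estimate \cite{Kr1}.
\end{itemize}

\section{Weak solutions via occupation time estimates and Girsanov's theorem}\label{s3}
\subsection{An elliptic estimate involving only the $L^{d-1}$-norm}

\begin{lem}\label{grad}
Let $\psi\in H^{1,2}(B_{4R}(x))$ be continuous, with $\psi\ge0$ and $L^0\psi\le0$. Then
\[
\int_{B_R(x)}|x-y|^{1-d}|\nabla\psi(y)|\,dy\le C\psi(x).
\]
\end{lem}
\begin{proof}
Let $\phi$ be a supersolution in $B_{4r}(x)$ with $\inf\phi>0$, and let $\alpha:=1/d$. Testing with $\eta^2\phi^{-\alpha}$, where $\eta$ is a cutoff function, gives
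\[
\int_{B_r(x)}\phi^{-1-\alpha}|\nabla\phi|^2\le Cr^{-2}\int_{B_{2r}(x)}\phi^{1-\alpha}.
\]
By the Cauchy--Schwarz inequality and (K2),
\[
\int_{B_r(x)}|\nabla\phi|\le\frac Cr\Big(\int_{B_{2r}(x)}\phi^{1-\alpha}\Big)^{1/2}\Big(\int_{B_{2r}(x)}\phi^{1+\alpha}\Big)^{1/2}\le Cr^{d-1}\inf_{B_r(x)}\phi .
\]
Adding a constant and letting it tend to zero extends this to $\phi\ge0$. Put $r_k:=4^{-k}R$ and $m_k:=\inf_{B_{r_k}(x)}\psi$ for $k\ge-1$, and take $r=r_k$, $\phi=\psi-m_{k-1}$. The integral in the statement is at most
\[
\sum_{k\ge0}r_{k+1}^{1-d}\int_{B_{r_k}(x)}|\nabla\psi|\le C\sum_{k\ge0}(m_k-m_{k-1})\le C\psi(x).
\]
\end{proof}

\begin{prop}\label{key}
Let $b$ be bounded and $H:=\int_{B_1}|b|^{d-1}$. Let $F\subset D:=B_{1/2}$ be a Borel set with $|F|\ge\frac12|D|$, and let $u\in H^{1,2}_0(B_1)$ solve $-Lu+1_Fu=1_F$. Then
\[
u(0)\ge e^{-C(1+H)} .
\]
\end{prop}
\begin{proof}
By (K2), $u\in C(\overline B_1)\cap H^{2,q}_{loc}(B_1)\subset C^1(B_1)$, and $0<u\le1$, $Lu\le0$ in $B_1$. Note also that $\int_{B_1}|b|^2\le C(1+H)$.

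\medskip\noindent
{\it The case $d\ge4$.} The function $\ell:=-\log u\ge0$ satisfies
\begin{equation}\label{logeq}
-L^0\ell=\mu:=\langle b,\nabla\ell\rangle-\tfrac12\langle A\nabla\ell,\nabla\ell\rangle-1_F(e^\ell-1).
\end{equation}
Thus $\mu$ is bounded on $D$, and
\begin{equation}\label{muplus}
\mu^+\le|b||\nabla\ell|,\qquad\mu^+\le C|b|^2 .
\end{equation}
Test \eqref{logeq} with $\eta^2$, where $\eta\in C_0^\infty(B_1)$ equals one on $D$. Young's inequality gives $\int_D|\nabla\ell|^2+\int_F(e^\ell-1)\le C(1+H)$. Since $\ell^2\le2(e^\ell-1)$ and $|F|\ge\frac12|D|$, Poincar\'e's inequality yields
\begin{equation}\label{H1}
\|\ell\|^2_{H^{1,2}(D)}\le C(1+H).
\end{equation}

Let $\psi\in\ell+H^{1,2}_0(D)$ solve $-L^0\psi=\mu^+$. Then $-L^0(\psi-\ell)=\mu^-$. Hence $\psi$ and $\psi-\ell$ are continuous supersolutions, and $0\le\psi-\ell\le\psi$. Fix $x\in B_{1/10}$. Applying Lemma \ref{grad} to both functions gives
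\begin{equation}\label{J}
\int_{B_{1/10}(x)}|x-y|^{1-d}|\nabla\ell(y)|\,dy\le C\psi(x).
\end{equation}
The function $\psi$ is the sum of the $L^0$-harmonic function with boundary values $\ell$ and the Green potential of $\mu^+$. By \eqref{H1}, the local boundedness of harmonic functions and (K1),
\begin{equation}\label{riesz}
\psi(x)\le C(1+H)+C\int_D|x-y|^{2-d}\mu^+(y)\,dy .
\end{equation}

Put $\delta(y):=\eps/(1+|b(y)|)$, where $0<\eps\le\frac1{10}$. If $|x-y|<\delta(y)$, the first bound in \eqref{muplus} shows that the integrand in \eqref{riesz} is at most $\eps|x-y|^{1-d}|\nabla\ell(y)|$. By \eqref{J}, these $y$ contribute at most $C\eps\psi(x)$. We fix $\eps=\eps(d,\lambda)$ so that this is at most $\frac12\psi(x)$. For the other $y$ we use the second bound in \eqref{muplus}, and obtain
\begin{equation}\label{pointwise}
\ell(x)\le\psi(x)\le C(1+H)+C\int_D\big(|x-y|\vee\delta(y)\big)^{2-d}|b(y)|^2\,dy .
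\end{equation}
By the minimum principle for $u$, each sphere $\partial B_s$, $0<s<\frac1{10}$, contains a point $x$ with $\ell(x)\ge\ell(0)$. For this point $|x-y|\ge|s-|y||$. Since $d\ge4$,
\[
\int_\R\big(|s-|y||\vee\delta\big)^{2-d}ds=C\delta^{3-d}.
\]
Integrating over $s$ therefore gives
\[
\ell(0)\le C(1+H)+C\int_D(1+|b|)^{d-3}|b|^2\le C(1+H).
\]

\medskip\noindent
{\it The case $d=3$.} Now $H=\int_{B_1}|b|^2$. For $0<\eps<\frac14$ let $\rho\in H^{1,2}_0(B_1)$ solve the adjoint problem
\begin{equation}\label{adj}
\int_{B_1}\Big(\tfrac12\langle A\nabla\rho,\nabla\varphi\rangle-\rho\langle b,\nabla\varphi\rangle+1_F\rho\varphi\Big)=\frac1{|B_\eps|}\int_{B_\eps}\varphi,\qquad\varphi\in H^{1,2}_0(B_1).
\end{equation}
The operator $-L+1_F$ is an isomorphism from $H^{1,2}_0(B_1)$ to its dual, and its inverse preserves positivity. So $\rho$ exists and $\rho\ge0$. It is continuous and strictly positive in $B_1$ by \cite[Theorems 8.18 and 8.22]{GT}. Taking $\varphi=u$, we find
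\[
m:=\int_F\rho=\frac1{|B_\eps|}\int_{B_\eps}u .
\]
It suffices to show that $m\ge e^{-C(1+H)}$, uniformly in $\eps$.

Let $f:=\log\rho-|F|^{-1}\int_F\log\rho$. Jensen's inequality gives $\rho\le Cme^f$. Take $\varphi=\eta^2/\rho$ in \eqref{adj}, with $\eta$ as above. The right hand side is nonnegative, so
\[
\frac12\int\eta^2\langle A\nabla f,\nabla f\rangle\le\int\Big(\eta\langle A\nabla f,\nabla\eta\rangle+\eta^2\langle b,\nabla f\rangle-2\eta\langle b,\nabla\eta\rangle+1_F\eta^2\Big).
\]
By Young's and Poincar\'e's inequalities, $\|f\|^2_{H^{1,2}(D)}\le C(1+H)$. Next, radial test functions in \eqref{adj} show that for a.e. $r\in(\frac14,\frac12)$
\[
\int_{\partial B_r}\rho\,\Big\langle b-\tfrac12A\nabla f,\frac yr\Big\rangle=1-\int_{F\cap B_r}\rho\ \ge\ 1-m .
\]
Choose such an $r$ with $\|f\|^2_{H^{1,2}(\partial B_r)}+\|b\|^2_{L^2(\partial B_r)}\le C(1+H)$. By (K3),
\[
1-m\le Cm\int_{\partial B_r}e^f\big(|b|+|\nabla f|\big)\le m\,e^{C(1+H)},
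\]
which is the required bound.
\end{proof}

\subsection{Construction of the process}
Define the singular set of the drift by $S:=\{\mathcal N=\infty\}$, where
\[
\mathcal N(x):=\int_{B_1(x)}\frac{|b(y)|^2}{|x-y|^{d-2}}\,dy+\sup_{0<r\le1}\frac1r\int_{B_r(x)}|b|^{d-1}.
\]
Since $\nabla A\in L^q_{loc}$ with $q>d$, one gets the same set with $\G$ in place of $b$. We will use H\"older's inequality in the form
\begin{equation}\label{holder}
r^{k-d}\int_{B_r(x)}|g|^k\le C\Big(r^{p-d}\int_{B_r(x)}|g|^p\Big)^{k/p},\qquad1\le k\le p .
\end{equation}

\begin{lem}\label{S}
The function $\mathcal N$ is lower semicontinuous, and $S$ has zero Newtonian capacity. Let $\G\in L^p_{loc}$. If $d-1\le p\le d$, then $S$ has Hausdorff dimension at most $d-p$. If $p>d$, then $S=\emptyset$.
\end{lem}
\begin{proof}
Semicontinuity follows from Fatou's lemma. For $g\in L^1_{loc}$ and $0<s<d$, one has $r^{-s}\int_{B_r(x)}|g|\to0$ as $r\to0$ outside a set of $\mathcal H^s$-measure zero \cite[Section 2.4.3]{EG}. So the second term of $\mathcal N$ is finite outside an $\mathcal H^1$-null set, which has zero capacity because $d\ge3$. The first term is locally dominated by the Newtonian potential of a finite measure. It is therefore also finite outside a set of zero capacity.

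Let $p\le d$ and $d-p<s<d$. Outside an $\mathcal H^s$-null set, $r^{p-d}\int_{B_r(x)}|b|^p$ is $O(r^\gamma)$ for some $\gamma>0$. At such points $\mathcal N(x)<\infty$, by \eqref{holder} with $k=2$ and $k=d-1$ and summation over dyadic radii. If $p>d$, this argument applies at every point, with the exponent $p\wedge q$.
\end{proof}

Fix $x\notin S$. By (K1), $\P^0_x$-a.s. the path avoids $S$, and
\[
\mathcal I_t:=\int_0^t\big(|b|^2+|\nabla A|^2\big)(X_s)\,ds<\infty\quad\text{for all }t .
\]
Put $\xi_n:=n\wedge\inf\{t:|X_t|+\mathcal I_t\ge n\}$ and
\[
Z_t:=\exp\Big(\int_0^t\langle\sigma^{-1}b(X_s),dW_s\rangle-\frac12\int_0^t|\sigma^{-1}b|^2(X_s)\,ds\Big).
\]
The measures $Z_{\xi_n}\P^0_x$ on $\F_{\xi_n}$ are consistent probability measures. Kolmogorov's theorem, applied to the sequence of stopped paths, gives a law $\P_x$ of a continuous path on $[0,\xi)$, where $\xi:=\lim\xi_n$. It is defined on the $\sigma$-algebra generated by all $\F_{\xi_n}$, and $\xi_n<\xi$ a.s. For every stopping time $T$,
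\begin{equation}\label{girs}
\P_x(\Gamma,\ T<\xi)=\E^0_x[Z_T;\ \Gamma,\ T<\infty],\qquad\Gamma\in\F_T .
\end{equation}
Hence, under $\P_x$, the path avoids $S$ and solves \eqref{sde} on $[0,\xi)$. Since $Z$ is a multiplicative functional, \eqref{girs} also gives the strong Markov property at $T$ on $\{T<\xi\}$. It remains to understand the path as $t\uparrow\xi$. Let
\[
\tau_r:=\inf\{t<\xi:|X_t-X_0|\ge r\},\qquad D_R:=\inf\{t<\xi:|X_t|\ge R\}.
\]

\begin{lem}\label{prob}
Let $x\notin S$ and $r,R>0$.
\begin{itemize}
\item[(i)] If $F$ is a Borel set with $|F\cap B_{r/2}(x)|\ge\frac12|B_{r/2}|$, then
\[
\E_x\Big[\exp\Big(-\frac1{r^2}\int_0^{\tau_r}1_F(X_s)ds\Big);\tau_r<\infty\Big]\le1-\exp\Big(-C-\frac Cr\int_{B_r(x)}|b|^{d-1}\Big).
\]
In particular, the same bound holds for $\E_x[e^{-\tau_r/r^2}]$.
\item[(ii)] With $f_R(x):=\int_{B_R}|x-y|^{2-d}|b(y)|^2dy$, we have $\P_x(D_R<\infty)\ge e^{-Cf_R(x)}$.
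\end{itemize}
\end{lem}
\begin{proof}
(i) The process $(X_{r^2t}-x)/r$ corresponds to $A(x+r\,\cdot)$ and $rb(x+r\,\cdot)$. We may therefore take $x=0$ and $r=1$, and we may assume $F\subset B_{1/2}$.

Let first $b$ be bounded, and let $u$ be as in Proposition \ref{key}. It\^o's formula applies to $u\in H^{2,q}_{loc}$, by mollification, (K1) and \eqref{girs}. It shows that $(1-u(X_t))\exp(-\int_0^t1_F(X_s)ds)$ is a nonnegative local martingale on $[0,\tau_1)$. The expectation in (i) is thus at most $1-u(0)$, and Proposition \ref{key} applies.

For general $b$, let $Z^k$ be the density belonging to $b1_{\{|b|\le k\}}$. Then $Z^k_{\tau_1}\to Z_{\tau_1}$ in $\P^0_0$-probability. The claim follows from \eqref{girs} and Fatou's lemma.

(ii) By (K1), $D_R<\infty$ holds $\P^0_x$-a.s., and $\E^0_x\int_0^{D_R}|b|^2(X_s)ds\le Cf_R(x)<\infty$. By \eqref{girs} and Jensen's inequality,
\[
\P_x(D_R<\infty)=\E^0_x[Z_{D_R}]\ge\exp\big(\E^0_x[\log Z_{D_R}]\big)\ge e^{-Cf_R(x)}.
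\]
\end{proof}

\begin{prop}\label{limit}
Let $x\notin S$. Then $\P_x$-a.s. on $\{\xi<\infty\}$, the limit $X_{\xi-}$ exists in $\R^d_\Delta$ and belongs to $S\cup\{\Delta\}$.
\end{prop}
\begin{proof}
{\it Existence of the limit.} Fix $R,\eps>0$. Put $T_0:=0$ and
\[
T_i':=\inf\{t\in[T_{i-1},\xi):|X_t|\le R\},\quad T_i:=\inf\{t\in[T_i',\xi):|X_t-X_{T_i'}|\ge\eps\}.
\]
Lemma \ref{prob}(i) and the strong Markov property give $\E_x[e^{-T_i/\eps^2}]\le(1-\kappa)^i$, where $\kappa>0$ depends on $\eps$ and $\|b\|_{L^{d-1}(B_{R+\eps})}$. So $T_i\to\infty$ a.s., and on $\{\xi<\infty\}$ some $T_i$ is infinite. This means that on some interval $(t,\xi)$ the path either stays outside $B_R$ or oscillates by at most $2\eps$. This holds for all rational $R$ and $\eps$, so $X_{\xi-}$ exists in $\R^d_\Delta$.

\medskip\noindent
{\it Location of the limit.} Fix $N\in\N$ such that the compact set $K:=\{\mathcal N\le N\}\cap\overline B_N$ is not empty. It suffices to show that
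\[
\Gamma:=\{\xi<\infty,\ D_N=\infty,\ X_{\xi-}\in K\}
\]
is a null set. Put $g(y):=\P_y(\Gamma)$. We have $\P_x(\Gamma\,|\,\F_{\xi_n})\le g(X_{\xi_n})$, and the left hand side tends to $1_\Gamma$ a.s. So it is enough to prove that $\sup_{y\notin S}g(y)<1$.

There is $M<\infty$ with $f_N(z)\le M$ and $\int_{B_r(z)}|b|^{d-1}\le Mr$ for all $z\in K$ and $r\le3N$. The set $F:=\{f_N\le2\cdot6^dM\}$ is closed and contains $K$. By Lemma \ref{prob}(ii), $g\le1-\kappa_1$ on $F\setminus S$ for some $\kappa_1>0$. Moreover, $g=0$ outside $B_N$.

Let $y\in B_N\setminus(K\cup S)$, let $z\in K$ be a nearest point, and put $r:=|y-z|/2$. Then $B_r(y)\subset B_{3r}(z)$, so $\int_{B_r(y)}|b|^{d-1}\le3Mr$. Since $f_N$ is superharmonic, its mean over $B_{3r}(z)$ is at most $M$. Its mean over $B_{r/2}(y)$ is then at most $6^dM$, so $F$ covers at least half of $B_{r/2}(y)$. Let $T:=\inf\{t<\xi:X_t\in F\}$. Lemma \ref{prob}(i) gives
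\[
a:=\P_y(\tau_r<\infty,\ \tau_r\le T)\le1-\kappa_2,
\]
with $\kappa_2>0$ independent of $y$. On $\Gamma$ we have $\tau_r<\infty$, because $K$ does not meet $\overline B_r(y)$. The strong Markov property at $T$ now yields
\[
g(y)\le a+(1-\kappa_1)\P_y(T<\tau_r)\le a+(1-\kappa_1)(1-a)\le1-\kappa_1\kappa_2 .
\]
\end{proof}

\begin{defn}\label{absorbed}
Let $X$ be a continuous adapted process in $\R^d_\Delta$ with $X_0=x$, on a filtered space carrying a Brownian motion $W$. Put $D_S:=\inf\{t\ge0:X_t\in S\cup\{\Delta\}\}$. We call $X$ an absorbed solution of locally finite energy if $X_t=X_{t\wedge D_S}$ for all $t$, and if $\mathcal I_t<\infty$ and \eqref{sde} hold for $t<D_S$. Its explosion time is $\zeta:=\inf\{t:X_t=\Delta\}$.
\end{defn}

\begin{theo}\label{exist}
Assume {\bf(A)}. For every $x\in\R^d$ there is an absorbed solution of locally finite energy, and its law is unique. These laws form a strong Markov process $\M$ with continuous paths in $\R^d_\Delta$.
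\end{theo}
\begin{proof}
From $x\in S\cup\{\Delta\}$ the path is constant. For $x\notin S$ take $\P_x$ and set $X_t:=X_{\xi-}$ for $t\ge\xi$. By Proposition \ref{limit} the path is continuous and $\xi=D_S$. After enlarging the space to continue $W$ beyond $\xi$, we have a solution. The strong Markov property is already known on $\{T<\xi\}$, and it is trivial on $\{T\ge\xi\}$.

Conversely, let $X$ be a solution from $x\notin S$, and put $T:=\xi_n\wedge D_S$. Then $\mathcal I_T\le n$, the path is bounded on $[0,T]$, and \eqref{sde} holds on $[0,T]$. An equivalent change of measure removes $b$ on this interval. Continue the path after $T$ according to $\P^0_{X_T}$. By the uniqueness in (K1), the resulting process has law $\P^0_x$. Hence $X_T\notin S$, that is, $\xi_n<D_S$ a.s. Undoing the change of measure shows that the law of $X_{\cdot\wedge\xi_n}$ is the one given by $Z_{\xi_n}\P^0_x$. Finally, $\xi_n\uparrow D_S$ because $\mathcal I_t<\infty$ for $t<D_S$. Continuity and absorption determine the rest of the path.
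\end{proof}

If $\G\in L^p_{loc}$ with $p>d$, then $S=\emptyset$, and by (K1) $\M$ is the process of \cite{LT}. The next example shows that $d-1$ cannot be lowered in Theorem \ref{exist}, whichever set of zero capacity is used for absorption.

\begin{exam}\label{circle}\rm
Let $A=I$. Let $\varrho$ be the distance to the unit circle of the $(x_1,x_2)$-plane, and let $\vartheta$ be the polar angle of $(x_1,x_2)$. On $U:=\{0<\varrho<\frac12\}$ we have
\[
|\nabla\varrho|=1,\quad|\Delta\varrho|\le C/\varrho,\quad\Delta\vartheta=0,\quad\nabla\vartheta\perp\nabla\varrho,\quad\tfrac23\le|\nabla\vartheta|\le2 .
\]
Take a smooth $1$-periodic function $\chi:\R\to[0,1]$ that equals $0$ on one interval and $1$ on another. Put $m(y):=y^{-\chi(\log y)}$ and
\[
\G:=\frac12\Big(\frac{m'}m(\varrho)-\Delta\varrho\Big)\nabla\varrho+\frac{\nabla\vartheta}{\varrho|\nabla\vartheta|^2}\ \text{ on }U,\qquad\G:=0\ \text{ elsewhere}.
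\]
Then $|\G|=O(\varrho^{-1}|\log\varrho|)$, so $\G\in L^p(\R^d)$ for every $p<d-1$.

Start in $U$, and let $T$ be the first time at which $\varrho(X)$ reaches $0$ or $\frac12$. Before $T$ the solution is unique in law and avoids sets of zero capacity at positive times, since $\G$ is locally bounded in $U$. The process $\varrho(X_t)$ is a diffusion with generator $(mf')'/(2m)$. Its scale function $s(y)=\int_0^ydz/m(z)$ is comparable to $y$. Since $m(y)\le1/y$, with equality where $\chi(\log y)=1$,
\[
\int_0^{1/2}s(y)m(y)\,dy<\infty,\qquad\int_0^{1/2}s(y)\frac{m(y)}y\,dy=\infty .
\]
By Feller's test \cite[Section 5.5]{KS}, with positive probability $T<\infty$ and $\varrho(X_t)\to0$ as $t\uparrow T$. Applied after the time change with clock $\int_0^t\varrho(X_s)^{-1}ds$, the same test shows that this clock diverges at $T$ on that event. But
\[
d\vartheta(X_t)=\varrho(X_t)^{-1}dt+\langle\nabla\vartheta(X_t),dW_t\rangle,
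\]
and the martingale part converges. So $\vartheta(X_t)\to\infty$, and every point of the circle is a limit point of $X_t$ as $t\uparrow T$.
\end{exam}

\section{Exit times, non-explosion criteria and their optimality}\label{s4}
\subsection{Exit time estimates}

\begin{theo}\label{exit}
Assume {\bf(A)}. Let $x\notin S$, $v\ge1$, $d-1\le p<\infty$ and $H:=\int_{B_1(x)}\big((|b|-v)^+\big)^p$. Then
\begin{equation}\label{gauss}
\P_x(\tau_1\le t)\le e^{-\kappa/t},\qquad0<t\le\kappa/v,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $p>d-1$ and $H\le v^{p-d+1}$, with $\kappa=c$;
\item[(ii)] $p=d-1$, with $\kappa=e^{-C(1+H)}$;
\item[(iii)] $p\ge d$, $\G\in L^q_{loc}$ and $\int_{B_1(x)}\big((|\G|-v)^+\big)^p\le v^{p-d+1}$, with $\kappa=c$.
\end{itemize}
\end{theo}
\begin{proof}
Let $N\ge v$ be an integer and $r:=1/(2N)$. Divide $B_1(x)$ into the shells
\[
\Sigma_j:=\{y:(2j-2)r<|y-x|<2jr\},\qquad1\le j\le N .
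\]
Call $j$ good if $\int_{\Sigma_j}((|b|-v)^+)^p\le2H/N=4Hr$. At least $N/2$ indices are good. If $j$ is good and $|y-x|=(2j-1)r$, then $B_r(y)\subset\Sigma_j$, and \eqref{holder} gives
\[
\frac1r\int_{B_r(y)}|b|^{d-1}\le C(rv)^{d-1}+C\big(Hr^{p-d+1}\big)^{(d-1)/p}.
\]
This is at most $C$ in case (i), and at most $C(1+H)$ in case (ii). By Lemma \ref{prob}(i), for such $y\notin S$,
\begin{equation}\label{step}
\E_y[e^{-\tau_r/r^2}]\le1-\kappa_0,
\end{equation}
where $\kappa_0=c$ or $\kappa_0=e^{-C(1+H)}$, respectively.

Before leaving $B_1(x)$, the path must for each good $j$ reach the middle sphere of $\Sigma_j$ and then move a distance $r$. These moves take place in disjoint time intervals. By the strong Markov property, $\E_x[e^{-\tau_1/r^2}]\le(1-\kappa_0)^{N/2}$, and so
\[
\P_x(\tau_1\le t)\le\exp\big(4N^2t-\kappa_0N/2\big).
\]
For $t\le\kappa_0/(32v)$ take $N:=\lfloor\kappa_0/(16t)\rfloor\ge\kappa_0/(32t)\ge v$. This gives \eqref{gauss} with $\kappa=\kappa_0^2/128$.

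In case (iii), define the good shells using $\G$. For $y$ as above,
\[
\|\G\|_{L^d(B_r(y))}\le Crv+C(rv)^{(p-d+1)/p}.
\]
Given $\eps\in(0,1)$, this is at most $\eps$ if $N\ge M_\eps v$ with $M_\eps$ large. Estimating the drift by (K4) and the martingale part by Doob's inequality, we get $\P_y(\tau_r\le\eps r^2)\le C\eps$. For a small fixed $\eps$ this implies \eqref{step} with $\kappa_0=c$. We conclude as before, with $M_\eps v$ in place of $v$.
\end{proof}

\subsection{Non-explosion criteria}
The criteria below also admit a part of the drift that is bounded pointwise by $V$. No regularity of $V$ is needed.

\begin{theo}\label{nonex}
There is $c_0=c_0(d,\lambda)>0$ with the following property. Assume {\bf(A)}, and let $V:\R^d\to[1,\infty)$ be a Borel function satisfying \eqref{C}. Suppose that one of the following holds for all $x$ outside some ball:
\begin{itemize}
\item[(i)] $p>d-1$ and $\int_{B_1(x)}\big((|b|-V(x))^+\big)^p\le V(x)^{p-d+1}$;
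\item[(ii)] $\int_{B_1(x)}\big((|b|-v)^+\big)^{d-1}\le c_0\log(V(x)/v)$ for some $v=v(x)\in[1,V(x)]$;
\item[(iii)] $p\ge d$, $\G\in L^q_{loc}$ and $\int_{B_1(x)}\big((|\G|-V(x))^+\big)^p\le V(x)^{p-d+1}$.
\end{itemize}
Then $\M$ is non-explosive, that is, $\P_x(\zeta=\infty)=1$ for all $x\in\R^d$.
\end{theo}
\begin{proof}
Let $c_0:=1/C$, with $C$ from Theorem \ref{exit}(ii). In all three cases, \eqref{gauss} at $t=\kappa/v$ gives a constant $c\le1$ such that
\[
\P_y\big(\tau_1>c/V(y)\big)\ge\tfrac12\quad\text{for all large }y\notin S .
\]
Let $x\notin S$, $T_0:=0$ and $T_{i+1}:=\inf\{t\in[T_i,\xi):|X_t-X_{T_i}|\ge1\}$. Put $Y_i:=(T_{i+1}-T_i)\wedge1$ if $T_i<\infty$, and $Y_i:=0$ otherwise. Let $\overline Y_i:=\E_x[Y_i\,|\,\F_{T_i}]$. Then $\overline Y_i\ge c/(2V(X_{T_i}))$ whenever $T_i<\infty$ and $|X_{T_i}|$ is large.

Since $e^{-y}\le1-y/2$ on $[0,1]$, the sequence $\exp\sum_{i<n}(\frac12\overline Y_i-Y_i)$ is a positive supermartingale, hence a.s. bounded. So $\sum Y_i<\infty$ implies $\sum\overline Y_i<\infty$ a.s. On $\{\zeta<\infty\}$ all $T_i$ are finite, $T_i\uparrow\zeta$ and $\sum Y_i\le\zeta$. On this event the points $x_i:=X_{T_i}$ therefore a.s. violate \eqref{C}. Hence the event has probability zero.
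\end{proof}

\begin{rem}\rm
Condition \eqref{C} is unchanged if $V$ is multiplied by a constant. So (ii) covers every sum $b=b_0+b_1$ with $|b_0(x)|\le M(2+|x|)\log(2+|x|)$ and $\sup_x\|b_1\|_{L^{d-1}(B_1(x))}<\infty$. Moreover, \eqref{C} holds whenever, for some $M$, the set $\{V>M\}$ contains no sequence that tends to infinity in steps of length at most one. On that set $V$ may be arbitrarily large.
\end{rem}

\begin{cor}\label{volume}
Assume {\bf(A)} and let $p>d-1$. Then $\M$ is non-explosive if
\[
\liminf_{R\to\infty}R^{-(p-d+2)}\int_{B_R}|b|^p<\infty .
\]
\end{cor}
\begin{proof}
Let $H_k$ be the integral of $|b|^p$ over $\{k-1<|y|<k+2\}$. Put $V(x):=V_k:=1+H_k^{1/(p-d+1)}$ for $k\le|x|<k+1$. Then \eqref{growth} holds. For infinitely many $N$ we have $\sum_{k=N}^{2N}H_k\le MN^{p-d+2}$, with a fixed $M$. For these $N$, at least half of the indices $k\in[N,2N]$ satisfy $V_k\le M'N$. Hence $\sum_k1/V_k=\infty$. A sequence as in \eqref{C} meets $\{k\le|x|<k+1\}$ for every large $k$, so \eqref{C} holds.
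\end{proof}

\begin{cor}\label{tight}
Let $(A_k,\G_k)$, $k\in\N$, satisfy {\bf(A)} with the same $\lambda$, and suppose that $\sup_{k,y}\|b_k\|_{L^{d-1}(B_1(y))}<\infty$. Then the laws $\P^k_x$, with $k\in\N$ and $x$ in a bounded set, are tight on $C([0,\infty),\R^d)$.
\end{cor}
\begin{proof}
There is no explosion by Theorem \ref{nonex}(ii). By Theorem \ref{exit}(ii) and scaling, $\sup_{k,y}\P^k_y(\sup_{s\le t}|X_s-y|>\eps)\to0$ as $t\to0$, for every $\eps>0$. Now use the strong Markov property and Aldous' criterion \cite{Al}.
\end{proof}

\subsection{Explosive drifts}
In the rest of Section \ref{s4} we take $A=I$. We build drifts that carry the particle along a prescribed system of segments.

A \emph{network} is a nonempty, locally finite family of closed oriented segments $e$ of length $|e|\in(0,1]$, together with weights $w_e\in(0,1]$. Each $e$ has a successor $e^{(1)}$ that starts at the endpoint of $e$, and the iterated successors satisfy $\sum_kw_{e^{(k)}}<\infty$. For $w,\delta\in(0,1]$ put
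\begin{equation}\label{Ip}
I_p(w,\delta):=\int_{\{y\in\R^{d-1}:|y|<\delta\}}\frac{dy}{(w\vee|y|)^p}\le
\begin{cases}Cw^{d-1-p},&p>d-1,\\ C(1+\log(1/w)),&p=d-1,\\ C\delta^{d-1-p},&p<d-1.\end{cases}
\end{equation}

\begin{lem}\label{network}
For every network and every $\delta\in(0,1]$ there is a locally bounded Borel drift $\G$ such that, for all $x\in\R^d$ and $p\ge1$,
\[
\P_x(\zeta<\infty)>0\qquad\text{and}\qquad\int_{B_1(x)}|\G|^p\le C\sum_{e:\,\dist(x,e)<2}I_p(w_e,\delta).
\]
\end{lem}
\begin{proof}
Let $z_e$ be the endpoint of $e$. For $z\in e$ put
\[
\phi_e(z):=w_e|z-z_e|+\sum_{k\ge1}w_{e^{(k)}}|e^{(k)}|,
\]
and consider the inf-convolution
\[
\Phi(x):=\min_e\min_{z\in e}\big(|x-z|^2+\phi_e(z)\big).
\]
The minimum is attained by local finiteness, and $\inf\Phi=0$. The function $\Phi(x)-|x|^2$ is concave. So $\Phi$ is locally Lipschitz, and $\frac12\Delta\Phi\le d$ in the sense of distributions.

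Let $(e,z)$ be a minimizer for $x$. Since $\phi_e(z_e)=\phi_{e^{(1)}}(z_e)$, we may assume $z\ne z_e$. Moving $z$ towards $z_e$ lowers $\phi_e$ at rate $w_e$, so minimality forces $2|x-z|\ge w_e$. If $\Phi$ is differentiable at $x$, then $\nabla\Phi(x)=2(x-z)$, and therefore
\[
|\nabla\Phi(x)|\ge w_e\vee\dist(x,e).
\]
If $x$ lies in the open set $U:=\{\Phi<\delta^2\}$, we also have $\dist(x,e)<\delta$. Define
\[
\G:=-(d+1)\frac{\nabla\Phi}{|\nabla\Phi|^2}
\]
at the points of $U$ where $\Phi$ is differentiable, and $\G:=0$ elsewhere. Then $\G$ is locally bounded, and
\[
|\G(x)|^p\le C\sum_e\big(w_e\vee\dist(x,e)\big)^{-p}1_{\{\dist(x,e)<\delta\}}.
\]
Integrating each term over a cylinder of radius $\delta$ and length $3$ around $e$ gives the asserted bound.

On $U$ we have $\langle\G,\nabla\Phi\rangle=-(d+1)$ a.e. Let $T$ be the exit time from $U$. Apply It\^o's formula to mollifications of $\Phi$. Their gradients converge a.e. and locally boundedly, and $X$ spends no time in Lebesgue null sets. In the limit we obtain, for $x\in U$,
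\[
\E_x[\Phi(X_{t\wedge T\wedge D_R})]+\E_x[t\wedge T\wedge D_R]\le\Phi(x).
\]
Letting $t,R\to\infty$ gives $\E_x[T\wedge\zeta]<\infty$ and $\P_x(T<\zeta)\le\Phi(x)/\delta^2<1$. Hence $\P_x(\zeta<\infty)>0$ for $x\in U$. By Girsanov's theorem, the nonempty open set $U$ is reached with positive probability from every starting point.
\end{proof}

\begin{theo}\label{expl}
Let $V:\R^d\to[1,\infty)$, and suppose that \eqref{C} fails for $V_*(x):=\inf_{B_3(x)}V$. Let $1\le p<\infty$ and $\eps>0$. Then there is a locally bounded Borel drift $\G$ such that for all $x\in\R^d$ we have $\P_x(\zeta<\infty)>0$ and
\[
\int_{B_1(x)}|\G|^p\le
\begin{cases}V(x)^{p-d+1},&p>d-1,\\ C_0\log V(x),&p=d-1,\\ \eps,&p<d-1.\end{cases}
\]
Here $C_0$ depends only on $d$.
\end{theo}
\begin{proof}
Take a sequence with $|x_{i+1}-x_i|\le1$, $|x_i|\to\infty$ and $\sum1/V_*(x_i)<\infty$. Pass to a subsequence by always jumping to the last point within distance one of the current point. Then $0<|x_{i+1}-x_i|\le1$, and $|x_i-x_j|>1$ for $j\ge i+2$. So a ball of radius $3$ contains at most $C$ of the points.

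Let $e_i:=[x_i,x_{i+1}]$, with successor $e_{i+1}$ and weight $w_i:=M/V_*(x_i)$. Discard finitely many indices so that all $w_i\le\frac12$. If $\dist(x,e_i)<2$, then $|x-x_i|<3$, and hence $w_i\ge M/V(x)$. Now apply Lemma \ref{network} and \eqref{Ip}. For $p>d-1$ take $\delta=1$ and $M$ large. For $p=d-1$ take $\delta=M=1$. For $p<d-1$ take $M=1$ and $\delta$ small.
\end{proof}

At $p=d-1$, Theorems \ref{nonex}(ii) and \ref{expl} thus match up to the values of $c_0$ and $C_0$. We do not determine the critical constant.

\subsection{Stationary random drifts}
Let $\G$ be a jointly measurable random vector field whose law is invariant under translations of $\R^d$. We write $\mathbf E$ for the expectation over $\G$.

\begin{theo}\label{random}
\begin{itemize}
\item[(i)] If $\mathbf E\int_{B_1}|\G|^{2(d-1)}<\infty$, then $\M$ is non-explosive for almost every realization of $\G$.
\item[(ii)] There is a stationary, locally bounded $\G$ with $\mathbf E\int_{B_1}|\G|^p<\infty$ for all $p<2(d-1)$, such that almost every realization satisfies $\P_x(\zeta<\infty)>0$ for all $x$.
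\end{itemize}
\end{theo}
\begin{proof}
(i) For $p=2(d-1)$ we have $p-d+2=d$. By stationarity and Fatou's lemma, $\liminf_{R\to\infty}R^{-d}\int_{B_R}|\G|^p<\infty$ a.s. Apply Corollary \ref{volume}.

(ii) We use the standard random dyadic grid. Let $y$ be uniform on $[0,1)^d$ and let $\omega_0,\omega_1,\dots$ be uniform on $\{0,1\}^d$, all independent. The cubes of level $k\ge0$ are
\[
y+\sum_{j<k}2^j\omega_j+2^k\big(z+[0,1)^d\big),\qquad z\in\mathbb Z^d .
\]
They form nested partitions whose joint law is translation invariant. Join the center of each cube of level $k$ to the center of its parent. Cut this segment into $d\,2^k$ equal pieces, oriented towards the parent, and give them the weight $w_k:=2^{-k}(k+1)^{-2}$. Along successors the weights sum to at most $d\sum_k(k+1)^{-2}$.

The pieces of level $k$ have intensity $d\,2^{-k(d-1)}$. The family is therefore a.s. locally finite, so it is a network. The drift constructed in Lemma \ref{network}, with $\delta=1$, depends measurably on the network and commutes with translations. Hence it is stationary. For $d-1<p<2(d-1)$,
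\[
\mathbf E\int_{B_1}|\G|^p\le C\sum_k2^{-k(d-1)}w_k^{d-1-p}=C\sum_k2^{k(p-2(d-1))}(k+1)^{2(p-d+1)}<\infty .
\]
\end{proof}

\section{The exact test and global strong solutions: the main theorem}\label{s5}
Call a Borel function $V:\R^d\to[1,\infty)$ \emph{regular} if it is a nondecreasing function of $|x|$, or if $\sup_{|x-y|\le1}V(x)/V(y)<\infty$.

In the first case \eqref{C} is equivalent to $\int^\infty dr/V(r)=\infty$. Indeed, a sequence as in \eqref{C} meets every large unit shell, and one can take $x_i=(i,0,\dots,0)$. In the second case \eqref{C} holds if and only if $\int_\gamma ds/V=\infty$ for every locally rectifiable curve $\gamma$ tending to infinity. To see this, stop a curve at its successive exits from unit balls, and conversely join the points of a sequence by segments.

\begin{theo}\label{main}
Let $d\ge3$ and $d-1<p<\infty$, and let $V$ be regular. The following statements are equivalent:
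\begin{itemize}
\item[(i)] $V$ satisfies \eqref{C}, that is, the metric $|dx|/V(x)$ is complete.
\item[(ii)] For all $A$ and $\G$ that satisfy {\bf(A)} and \eqref{growth}, the process $\M$ of Theorem \ref{exist} is non-explosive.
\item[(iii)] For $A=I$ and every locally bounded $\G$ that satisfies \eqref{growth}, the solution of \eqref{sde} is non-explosive.
\end{itemize}
If $p>d$, they are also equivalent to:
\begin{itemize}
\item[(iv)] For every $A$ as in {\bf(A)} and every $\G$ with $\int_{B_1(x)}|\G|^p\le V(x)^{p-d+1}$ for all $x$, equation \eqref{sde} has a pathwise unique strong solution on $[0,\infty)$ from every starting point.
\end{itemize}
\end{theo}
\begin{proof}
Theorem \ref{nonex}(i) shows that (i) implies (ii), and (iii) is a special case of (ii). Suppose that (i) fails. Since $V$ is regular, \eqref{C} then fails for $V_*$ as well, and Theorem \ref{expl} shows that (iii) fails.

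Let $p>d$. Replacing $q$ by $p\wedge q$, we may assume in (iv) that $\G\in L^q_{loc}$. By (K1), equation \eqref{sde} has a pathwise unique strong solution up to $\zeta$. Since $S=\emptyset$, its law is $\P_x$. Under (i), Theorem \ref{nonex}(iii) gives $\zeta=\infty$ a.s., which proves (iv). Finally, (iv) contains (iii).
\end{proof}

\end{document}
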